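\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb}
\usepackage{enumerate}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\varepsilon}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Oc}{\mathcal{O}}
\DeclareMathOperator{\sech}{sech}
\renewcommand{\Re}{\mathrm{Re}\,}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Remark}[Lemma]{Remark}
\newenvironment{Proof}[1][\unskip]%
 {\begin{trivlist} \item[]{\bf Proof #1. }}%
 {\hspace*{\fill}$\rule{.4\baselineskip}{.4\baselineskip}$\end{trivlist}}
\numberwithin{equation}{section}

\begin{document}
\begin{center}
{\Large\bf Drifting parties without center manifolds}\\[0.15in]
{\small Claude. Autonomous unpublished manuscript}
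\end{center}

\begin{abstract}
We give a short, self-contained proof of the theorem of Cannon, Bondurant, Whyte, and Scheel on drifting parties in a bounded confidence model with bias just below the critical value. We obtain existence, local uniqueness of profile and speed, their expansions, and the fact that the profile lies strictly above the background. Technically, one fixed linear operator turns the forward-backward delay equation into a regular perturbation of $u''-u+u^2=0$, and one contraction then yields profile and speed together.
\end{abstract}

\section{Introduction}

In bounded confidence models, agents compromise only when they already nearly agree \cite{HK}. An even spread of opinions then breaks up into clusters, or parties \cite{BN,BNS}. Such parties can be set in motion by outside influence \cite{ZP}, or by a bias of the agents themselves. To describe the second mechanism, Cannon, Bondurant, Whyte, and Scheel \cite{CBWS} introduced the lattice equation
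\begin{equation}\label{e:model}
\frac{dP_n}{dt}=2P_{n+1}P_{n-1}-P_n(P_{n+2}+P_{n-2})+\beta(P_{n+1}^2-P_n^2),\qquad n\in\Z,
\end{equation}
in which $P_n$ is the population holding opinion $n$ and $\beta>0$ measures self-incitement. Uniform states are linearly unstable precisely when $\beta<2$. The main theorem of \cite{CBWS} shows that, just below this threshold, a party can travel over a uniform background without changing shape.

The proof in \cite{CBWS}, the only one we know of, adapts the nonlocal center manifold theorem of \cite{FS18}, which in turn rests on the Fredholm theory of \cite{FS14}. It then computes nine Taylor coefficients of a three-dimensional manifold, expands a first integral in order to remove one dimension, and concludes with a Lyapunov--Schmidt reduction. The proof given here needs none of these steps. It runs as follows:
\begin{enumerate}[(i)]
\item We divide out the double zero of the linearization at $\beta=2$. What remains is a second-order differential equation, up to a small and \emph{bounded} nonlocal term.
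\item A rank-one modification of this equation, which leaves its solutions unchanged, makes the limit problem nondegenerate in profile and speed. The contraction principle then applies directly.
\item The bound on the nonlocal term, used with two choices of weight, gives uniqueness in the supremum norm and positivity.
\end{enumerate}
Beyond calculus, we use only the Paley--Wiener theorem, the Fredholm alternative, and the contraction principle.

Several ideas come from earlier work. Friesecke and Pego \cite{FP} constructed lattice solitary waves by rescaling and perturbing from the Korteweg--de Vries (KdV) soliton; see also \cite{HML}. Closest to our method is the work of Scheel and Tao \cite{ST}, from which we take the idea of dividing out the zero of the symbol in place of a center manifold reduction. These papers use a symmetry to remove the translation mode. Equation \eqref{e:model} has no reflection symmetry, and its speed is selected by a solvability condition. That condition is the one found in \cite{CBWS}, and is familiar from dissipative perturbations of KdV \cite{DvG,Og}. Step (ii) is a variant of the classical device of adding a friction term that must vanish on solutions; see for instance \cite{MFGDV}. The envelope used in step (iii) is a spatial analogue of the frequency envelopes in \cite{Tao}.

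\paragraph{Outline.} In \S\ref{s:model}, we integrate the traveling-wave equation and factor its linear part. The theorem is stated and proved in \S\ref{s:large}, and \S\ref{s:disc} comments on the scope of the argument.

\section{The biased model: traveling waves, flux, and linearization}\label{s:model}

\subsection{Traveling waves}

Write $v_{[a]}(\xi)=v(\xi+a)$ and $Av=\int_0^1v_{[s]}\,ds$, so that $(Av)'=v_{[1]}-v$. A wave $P_n(t)=Q(n+ct)$ solves \eqref{e:model} exactly when
\begin{equation}\label{e:tw}
cQ'=J_{[1]}-J,\qquad J=\beta Q^2-Q_{[1]}Q_{[-1]}+Q\,Q_{[-2]}.
\end{equation}
We look for solutions with $Q(\pm\infty)=m>0$. Replacing $(Q,c)$ by $(Q/m,c/m)$, we may assume $m=1$ in all proofs. For $Q=1+q$ with $q(\pm\infty)=0$, equation \eqref{e:tw} is equivalent to its integral $cq=A(J-\beta)$. We write the latter as
\begin{equation}\label{e:int}
\T q+g=0,
\end{equation}
where
\begin{align*}
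\T q&=A\big(5q-q_{[1]}-q_{[-1]}+q_{[-2]}\big)-4q,\\
g&=(4-c)q+A\big(-2(2-\beta)q+\beta q^2-q_{[1]}q_{[-1]}+q\,q_{[-2]}\big).
\end{align*}

\subsection{The linearization at threshold}

The operator $\T$ contains no parameters. It acts on $e^{\nu\xi}$ as multiplication by the entire function
\begin{equation}\label{e:d}
d(\nu)=\frac{4}{\nu}\Big(\sinh\nu-(\cosh\nu-1)^2\Big)-4=\frac23\nu^2-\nu^3+\Oc(\nu^4).
\end{equation}
Let $C^k_b$ denote the $C^k$ functions on $\R$ whose derivatives of order $0,\ldots,k$ are bounded.

\begin{Lemma}\label{l:P}
There exist $\eta>0$ and a signed measure $\rho$ with $\int e^{\eta|y|}\,d|\rho|(y)<\infty$ such that the operator
\[
\Pc v=v+\frac32v'+\int_\R v''(\cdot+y)\,d\rho(y)
\]
is injective on $H^2(\R)$ and satisfies $\Pc\T v=\frac23v''$ for all $v\in C^2_b$.
\end{Lemma}

\begin{Proof}
For real $k\neq0$ we have $\Re d(ik)=4(k^{-1}\sin k-1)<0$. Moreover, $d(\nu)=-4+\Oc(|\nu|^{-1})$ at infinity in every vertical strip. For small $\eta$, the double zero at the origin is therefore the only zero of $d$ in $|\Re\nu|\leq2\eta$. By \eqref{e:d},
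\[
\frac{2\nu^2}{3d(\nu)}=1+\frac32\nu+\nu^2r(\nu),
\]
where $r$ is holomorphic near this strip and $|r(\nu)+\frac16|\leq C/(1+|\nu|)$ on it. By the Paley--Wiener theorem, that is, by a contour shift and Plancherel's identity, $r(\nu)+\frac16=\int e^{\nu y}f(y)\,dy$ for $\nu\in i\R$, with $f$ real and $e^{2\eta|y|}f\in L^2$. In particular $e^{\eta|y|}f\in L^1$. Set $\rho=f\,dy-\frac16\delta_0$. Then $\Pc$ has the symbol $2\nu^2/(3d(\nu))$, which has no zeros on $i\R$. The Fourier transform gives injectivity, and gives $\Pc\T v=\frac23v''$ for compactly supported $v\in C^2$. The identity extends to $C_b^2$ by cutoff and dominated convergence.
\end{Proof}

\section{Bias near threshold}\label{s:large}

\paragraph{Choice of scaling.} For long waves and $\beta$ near $2$, equation \eqref{e:int} formally becomes $\frac23q''-(c-2\beta)q+2q^2=0$, the profile equation of KdV. This motivates the change of variables
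\begin{equation}\label{e:scale}
2-\beta=\frac57\ep^2,\qquad c=2\beta+\frac23\ep^2\sigma,\qquad q(\xi)=\frac13\ep^2u(x),\qquad x=\ep\xi,
\end{equation}
with $\ep>0$ and new unknowns $(u,\sigma)$. The limit equation $u''-\sigma u+u^2=0$ has the family of spikes
\[
U_\sigma(x)=\sigma U(\sqrt\sigma\,x),\qquad U(x)=\frac32\sech^2\frac x2,\qquad\sigma>0.
\]
The factor $\frac57$ is chosen so that the spike which persists is the one with $\sigma=1$.

\subsection{Statement of main result}

In the original variables, and for general $m$, the pair $(u,\sigma)=(U,1)$ is
\[
Q^0(\xi)=m\left(1+\frac{7(2-\beta)}{10}\sech^2\Big(\sqrt{\tfrac{7(2-\beta)}{20}}\,\xi\Big)\right),\qquad
c^0=m\Big(4-\frac{16}{15}(2-\beta)\Big).
\]

\begin{Theorem}\label{t:main}
There exist $\beta_*,\theta_*,C>0$ such that the following hold for all $m>0$ and $2-\beta_*<\beta<2$.
\begin{enumerate}[(i)]
\item \emph{Existence.} Equation \eqref{e:tw} has a solution $(Q^*,c^*)$ with $Q^*(\pm\infty)=m$, so that $P_n(t)=Q^*(n+c^*t)$ solves \eqref{e:model}. With $\ep$ as in \eqref{e:scale},
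\[
|Q^*(\xi)-Q^0(\xi)|\leq Cm(2-\beta)^{3/2}e^{-\ep|\xi|/2},\qquad |c^*-c^0|\leq Cm(2-\beta)^{3/2}.
\]
\item \emph{Local uniqueness.} If $Q\in C^1$ and $c$ solve \eqref{e:tw}, $Q(\pm\infty)=m$, and
\[
\|Q-Q^0\|_\infty+|c-c^0|\leq\theta_*m(2-\beta),
\]
then $c=c^*$ and $Q$ is a translate of $Q^*$.
\item \emph{Positivity.} We have $Q^*(\xi)>m$ for all $\xi\in\R$, and $c^*>2m\beta$.
\end{enumerate}
\end{Theorem}

\begin{Remark}
This is \cite[Theorem 1]{CBWS}. In the arXiv version of that statement, a parenthesis closes before the factor $\sech^2$; the formula for $Q^0$ above is the intended one, which tends to $m$. Local uniqueness is not quantified there, and comes from the implicit function theorem near the limiting spike in long-wave variables. Part (ii) provides a neighborhood of fixed size in those variables, and assumes neither closeness of derivatives nor a rate of decay.
\end{Remark}

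We derive the reduced equation in \S\ref{ss:red}, prove (i) in \S\ref{ss:ex}, and prove (ii) and (iii) in \S\ref{ss:un}. Throughout, $m=1$ and $0<\ep\leq\min\{1,\eta/3\}$.

\subsection{Reduction to a regular perturbation problem}\label{ss:red}

A \emph{weight} is a positive function with $\phi(x)\leq e^{3|x-y|}\phi(y)$ for all $x,y$. Set
\[
\|v\|_{k,\phi}=\sum_{j=0}^k\sup_{x\in\R}\phi(x)|v^{(j)}(x)|.
\]
For $\omega(x)=e^{|x|/2}$, let $X\subset C^2_b$ and $Y\subset C^0_b$ be the Banach spaces with norms $\|\cdot\|_{2,\omega}$ and $\|\cdot\|_{0,\omega}$. Constants $C$ never depend on $\ep$ or on the weight.

A \emph{remainder} is an $\ep$-dependent map $R(u,\sigma)=L_0u+\sigma L_1u+B(u,u)$ from $C^2_b\times\R$ to $C^0_b$, with $L_i$ linear and $B$ bilinear, such that for all weights
\begin{equation}\label{e:rem}
\|L_iu\|_{0,\phi}\leq C\|u\|_{2,\phi},\qquad\|B(u,v)\|_{0,\phi}\leq C\|u\|_{C^1_b}\|v\|_{2,\phi}.
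\end{equation}
A shift by $a$ increases $\|\cdot\|_{0,\phi}$ by at most the factor $e^{3|a|}$. Hence $u^{(j)}(\cdot+a)$, $\sigma u^{(j)}(\cdot+a)$, and $u^{(i)}(\cdot+a)u^{(j)}(\cdot+b)$ are remainders, uniformly for $i\leq1$, $j\leq2$, and $|a|,|b|\leq2$. So are sums and averages of these with bounded coefficients. Since $3\ep\leq\eta$, the operation $R\mapsto\int R(\cdot+\ep y)\,d\rho(y)$ also preserves remainders.

\begin{Proposition}\label{p:red}
There is a remainder $R$ such that, under \eqref{e:scale}, every solution $q\in C_b^2$ of \eqref{e:int} satisfies
\begin{equation}\label{e:red}
F_\ep(u,\sigma):=u''-\sigma u+u^2+\ep N(u,\sigma)+\ep^2R(u,\sigma)=0,\qquad N(u,\sigma)=\frac32\Big(2u-\sigma-\frac57\Big)u'.
\end{equation}
Conversely, every solution of \eqref{e:red} with $u\in X$ gives a solution of \eqref{e:int}.
\end{Proposition}

\begin{Proof}
In the variable $x$, write $u_{[a]}=u(\cdot+\ep a)$. Substituting \eqref{e:scale} gives $g(\xi)=\frac29\ep^4\gamma(x)$, where
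\[
\gamma=\Big(\frac{15}7-\sigma\Big)u+\int_0^1\Big(-\frac{15}7u_{[s]}+\frac\beta2u_{[s]}^2-\frac12u_{[s+1]}u_{[s-1]}+\frac12u_{[s]}u_{[s-2]}\Big)\,ds.
\]
By Lemma \ref{l:P},
\begin{equation}\label{e:exact}
\Pc(\T q+g)=\frac29\ep^4\Big(u''+\gamma+\frac32\ep\gamma'+\ep^2\int_\R\gamma''(\cdot+\ep y)\,d\rho(y)\Big).
\end{equation}
Let $R$ stand for a remainder that may change at each occurrence. For $|a|,|b|\leq2$, Taylor's formula in integral form gives
\[
\begin{array}{rclrclrcl}
u_{[a]}&=&u+\ep au'+\ep^2R,&u_{[a]}'&=&u'+\ep R,&u_{[a]}''&=&R,\\[3pt]
u_{[a]}u_{[b]}&=&u^2+\ep(a+b)uu'+\ep^2R,\quad&(u_{[a]}u_{[b]})'&=&2uu'+\ep R,\quad&(u_{[a]}u_{[b]})''&=&R.
\end{array}
\]
Insert these into $\gamma$ and use $\frac\beta2=1-\frac5{14}\ep^2$. The coefficient of $\ep uu'$ is $\int_0^1(2s-s+(s-1))\,ds=0$, so
\[
\gamma=u^2-\sigma u-\frac{15}{14}\ep u'+\ep^2R,\qquad\gamma'=(2u-\sigma)u'+\ep R,\qquad\gamma''=R.
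\]
The bracket in \eqref{e:exact} thus has the form $F_\ep(u,\sigma)$. For the converse, $u\in X$ implies $\T q+g\in H^2$, where $\Pc$ is injective.
\end{Proof}

\subsection{Existence of the spike}\label{ss:ex}

We fix the translate by working in $X_0=\{u\in X:u'(0)=0\}$, and write $\langle\cdot,\cdot\rangle$ for the $L^2$ inner product. Define $G_\ep:X_0\times\R\to Y$ by
\[
G_\ep=F_\ep+\ep^{-1}\langle F_\ep,u'\rangle\,u'.
\]
Since $\langle G_\ep,F_\ep\rangle\geq\langle F_\ep,F_\ep\rangle$, the maps $F_\ep$ and $G_\ep$ have the same zeros. Since $\langle u''-\sigma u+u^2,u'\rangle=0$ for every $u\in X$, the factor $\ep^{-1}$ cancels:
\begin{equation}\label{e:G}
G_\ep=G_0+\ep\big(N+\ep R+\langle R,u'\rangle u'\big),\qquad G_0=u''-\sigma u+u^2+M(u,\sigma)u',\qquad M=\langle N,u'\rangle.
\end{equation}

\begin{Lemma}\label{l:inv}
We have $G_0(U,1)=0$, and $\Lc=DG_0(U,1):X_0\times\R\to Y$ is invertible.
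\end{Lemma}

\begin{Proof}
With $t=\tanh(x/2)$, we have $(U')^2\,dx=\frac92t^2(1-t^2)\,dt$ and $2U-1=2-3t^2$. Thus $\int(U')^2=\frac65$ and $\int(2U-1)(U')^2=\frac67$. By scaling,
\begin{equation}\label{e:M}
M(U_\sigma,\sigma)=\frac32\Big(\frac67\sigma^{7/2}-\frac57\cdot\frac65\sigma^{5/2}\Big)=\frac97\sigma^{5/2}(\sigma-1).
\end{equation}
Hence $G_0(U,1)=0$, and with $\ell=DM(U,1)$,
\[
\Lc(v,\tau)=v''-v+2Uv-\tau U+\ell(v,\tau)U'.
\]
The inverse of $1-\partial_x^2$ is convolution with $\frac12e^{-|x|}$. It follows that $1-\partial_x^2:X\to Y$ is an isomorphism, and that for $v\in C^2_b$,
\begin{equation}\label{e:green}
\|v\|_{2,\phi}\leq C\|v-v''\|_{0,\phi}\qquad\text{whenever }\phi(x)\leq e^{|x-y|/2}\phi(y)\text{ for all }x,y.
\end{equation}
The map $v\mapsto Uv$ is compact from $X$ to $Y$ by Arzel\`a--Ascoli, and the last two terms of $\Lc$ have finite rank. As $X_0\times\R$ has one constraint and one extra variable, $\Lc$ is Fredholm of index zero. It remains to show that it is injective.

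Suppose $\Lc(v,\tau)=0$. Pair with $U'$, which is orthogonal to $U$ and solves $w''-w+2Uw=0$, to find $\ell(v,\tau)=0$. Let $\dot U=\partial_\sigma U_\sigma|_{\sigma=1}\in X_0$. Then $w=v-\tau\dot U\in X_0$ solves $w''-w+2Uw=0$. The Wronskian $wU''-w'U'$ is constant and decays, so it vanishes. As $U''(0)\neq0$, we get $w(0)=w'(0)=0$, and so $v=\tau\dot U$. Finally, \eqref{e:M} gives $0=\ell(\tau\dot U,\tau)=\frac97\tau$. Thus $\tau=0$ and $v=0$.
\end{Proof}

\begin{Proof}[of Theorem \ref{t:main}(i)]
All maps in \eqref{e:G} are polynomials in $z=(u,\sigma)$. By \eqref{e:rem} with $\phi=\omega$, the difference $G_\ep-G_0$ and its derivative are $\Oc(\ep)$ on bounded subsets of $X_0\times\R$. We can therefore fix a closed ball $\mathcal B$ around $(U,1)$ on which, for all small $\ep$, the map $z\mapsto z-\Lc^{-1}G_\ep(z)$ has Lipschitz constant at most $\frac12$. This map moves the center by $\Oc(\ep)$, so it maps $\mathcal B$ into itself. Hence $F_\ep$ has exactly one zero $(u^*,\sigma^*)$ in $\mathcal B$, and
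\begin{equation}\label{e:close}
\|u^*-U\|_X+|\sigma^*-1|\leq C\ep.
\end{equation}
By Proposition \ref{p:red}, this zero gives a solution $(Q^*,c^*)$ of \eqref{e:tw}. The expansions follow from $Q^*-Q^0=\frac13\ep^2(u^*-U)$ and $c^*-c^0=\frac23\ep^2(\sigma^*-1)$.
\end{Proof}

\subsection{Local uniqueness and positivity}\label{ss:un}

Both remaining claims follow from one estimate.

\begin{Lemma}\label{l:E}
Let $Q\in C^1$ solve \eqref{e:tw} with $Q(\pm\infty)=1$, and suppose that $\|u\|_\infty\leq2$ and $|\sigma-1|\leq1$ in the variables \eqref{e:scale}. Then $u\in C^2_b$ solves \eqref{e:red}, and $E=u''-u+u^2$ satisfies, for every weight $\phi$,
\[
\|E\|_{0,\phi}\leq C\big(\ep+|\sigma-1|\big)\|u\|_{2,\phi}.
\]
\end{Lemma}

\begin{Proof}
We have $c\geq2$ and $\|J-\beta\|_\infty\leq C\ep^2$. So \eqref{e:tw} gives $\|q'\|_\infty\leq C\ep^2$, that is, $\ep\|u\|_{C^1_b}\leq C$. Differentiating \eqref{e:tw} shows that $u\in C^2_b$. By Proposition \ref{p:red}, $E=(\sigma-1)u-\ep N-\ep^2R$, and the estimate follows from \eqref{e:rem}.
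\end{Proof}

\begin{Proof}[of Theorem \ref{t:main}(ii)]
By hypothesis, $\theta=\|u-U\|_\infty+|\sigma-1|$ is at most $C\theta_*$. Any point where $u$ attains its maximum satisfies $U\geq\frac32-2\theta$, and so lies within $C\sqrt\theta$ of the origin. After a translation, we may thus assume that $u'(0)=0$ and $\theta\leq C\sqrt{\theta_*}$. The difference $v=u-U$ solves $v-v''=2Uv+v^2-E$. For the bounded weights $\phi=\min\{\omega,n\}$, estimate \eqref{e:green} and Lemma \ref{l:E} give
\[
\|v\|_{2,\phi}\leq C(\ep+\theta)\big(1+\|v\|_{2,\phi}\big)<\infty.
\]
For small $\ep$ and $\theta_*$, we absorb the last term and let $n\to\infty$ to obtain $\|v\|_X\leq C(\ep+\theta)$. Thus $(u,\sigma)$ is a zero of $F_\ep$ in $\mathcal B$, and equals $(u^*,\sigma^*)$.
\end{Proof}

\begin{Proof}[of Theorem \ref{t:main}(iii)]
By \eqref{e:close}, $\sigma^*>0$, which means $c^*>2\beta$. Also, Lemma \ref{l:E} applies to $u=u^*$. Define
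\[
h=\sqrt{u^2+(u')^2},\qquad H(z)=\max_{x\in\R}e^{-3|x-z|}h(x)>0.
\]
For $\phi=e^{-3|\cdot-z|}$, the bound $|u''|\leq3|u|+|E|$ and Lemma \ref{l:E} give $\|E\|_{0,\phi}\leq C\ep(H(z)+\|E\|_{0,\phi})$. For small $\ep$, it follows that $|E(z)|\leq\frac12H(z)$ for all $z$.

We claim that $H=h$. Fix $z$, and let the maximum defining $H(z)$ be attained at $x$. By the triangle inequality, $H(x)\leq e^{3|x-z|}H(z)=h(x)$. At the point $x$ we therefore have $h>0$, $|E|\leq\frac12h$, and
\[
|hh'|=\big|(2-u)uu'+Eu'\big|\leq4|uu'|+\frac12h^2\leq\frac52h^2.
\]
If $x\neq z$, maximality would force $|h'(x)|=3h(x)$. So $x=z$, which proves the claim.

We now know that $h>0$ and $|E|\leq\frac12h$ everywhere. If $u$ were not strictly positive, then, since it decays, it would attain a minimum with $u\leq0$. At that point $u'=0$, so $u=-h<0$ and $u''=u-u^2+E\leq\frac12u<0$. This is impossible at a minimum. Hence $Q^*>1$.
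\end{Proof}

\section{Discussion}\label{s:disc}

We replaced the center manifold in \cite{CBWS} by the exact equation \eqref{e:red}. At $\sigma=1$, its first-order term $\ep(3u-\frac{18}7)u'$ agrees with that of the planar system computed there. The nonlocal part never has to be computed, because the operator $\Pc$ is fixed before scaling and no term in \eqref{e:exact} contains more than two derivatives. The model enters through the two Taylor coefficients in \eqref{e:d}, the absence of other imaginary zeros of $d$, the expansion of $\gamma$, and the simple zero in \eqref{e:M}.

Positivity of lattice solitary waves is often obtained from a fixed-point map that preserves sign, as in \cite{IP}. The kernel of $\T+4$ changes sign, and we showed instead that the nonlocal error is controlled \emph{pointwise} by $u$ and $u'$. This may be useful for other nonlocal equations without a comparison principle.

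Like the theorem in \cite{CBWS}, our result concerns solutions near the spike. A center manifold also provides a framework for all other small bounded solutions, which we have not studied. Nor does our argument address stability, or the existence of drifting parties far from $\beta=2$.

\end{document}
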